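# Real Arnold Complexity and Entropy of Birational Maps of the Plane

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** The degree of $f^n$, for a birational map $f$ of the plane, counts the complex points at which the $n$-th image of a line meets another line. Its growth rate $\delta(f)$ was computed in [BKTAM] for a family $k_F$ which extends maps coming from lattice statistical mechanics. The interest of $\delta(f)$ is that it should measure the dynamics, and over $\mathbf C$ it does. The entropy is at most $\log\delta(f)$ by [DS], with equality under the energy condition of [BD4] (see [Du], [JR]). When $\delta(f)>1$ there are about $\delta(f)^n$ isolated points of period $n$ (see [L]).

For a real map, however, the entropy on the real plane may be much smaller than $\log\delta(f)$. Abarenkova, Anglès d'Auriac, Boukraa, Hassani and Maillard [A] proposed to measure it by counting only the real intersection points, in the spirit of Arnold [Ar]. They found numerically that this *real Arnold complexity* agrees with the real entropy, which they estimated from the real periodic points. Rigorous results of this kind concern particular maps whose real entropy is maximal or zero ([BD1–3]), and automorphisms ([Mo]).

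Let $f$ be a real birational map of $\mathbf P^2$. For real lines $L,L'$, let $N_n(L,L')$ be the number of real points $x\in L$ such that $f^n(x)\in L'$. Let $a_n$ be the mean of $N_n$ with respect to the rotation invariant probability measure on pairs of lines, and set
$$\alpha(f):=\limsup_{n\to\infty}\frac1n\log^+a_n .$$
By Crofton's formula, $a_n$ is comparable to $\int_{\mathbf{RP}^2}\|Df^n\|$. Let $h_{\mathbf R}(f)$ be the topological entropy of $f$ on $\mathbf{RP}^2$, defined by separated orbits as in §1.

By [DF] there is an iterated blowup $\pi:X\to\mathbf P^2$ on which $f$ is *stable*. This means that the forward orbit of the indeterminacy set $I^-$ of $f^{-1}$ never meets the indeterminacy set $I^+$ of $f$. We measure how closely it approaches $I^+$ by
$$R_n:=1+\log\frac1{{\rm dist}(f^nI^-,I^+)},\qquad \kappa:=\limsup_{n\to\infty}\frac1n\log R_n .$$
Thus $\kappa=0$ unless the approach is doubly exponentially close for infinitely many $n$. In particular, $\kappa=0$ allows the orbit of $I^-$ to accumulate on $I^+$.

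**Theorem 1.** *For every real birational map of the plane and every stable model,*
$$h_{\mathbf R}(f)\le\alpha(f)\le h_{\mathbf R}(f)+\kappa .$$
*In particular, if $\kappa=0$, then the real Arnold complexity equals the real topological entropy.*

**Theorem 2.** *If $\kappa=0$, then the shift on the compactified space of complex orbits in $X$ is asymptotically $h$-expansive. If in addition $h_{\mathbf R}(f)>0$, then $\mathbf{RP}^2$ carries an ergodic invariant measure of entropy $h_{\mathbf R}(f)$ which charges no algebraic curve.*

The maps $k_F$ preserve an area form, and for such maps the hypothesis can be verified.

**Theorem 3.** *Suppose that $f$ has algebraic coefficients, and that $f^*\eta=c\eta$ for a constant $c$ and a rational 2-form $\eta$ without zeros on $\mathbf P^2$. Then $f$ has a stable model with $\kappa=0$. This applies to $k_F$ for every polynomial $F$ with algebraic coefficients.*

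We have not been able to remove the term $\kappa$ from Theorem 1, and we do not know whether it is needed. Nor do we treat the growth of real periodic points.

For $C^\infty$ maps, the statements corresponding to Theorems 1 and 2 are due to Yomdin [Y], Newhouse [N], Kozlovski [K] and Buzzi [Bu]. They rest on Yomdin's theorem that volume cannot grow exponentially fast inside a small tube around one orbit. This requires bounded derivatives, and the resulting lower bound for entropy fails for general rational maps (Guedj [Gu]).

Our main work is to prove a tube estimate in the presence of indeterminacy (Proposition 4.1). In place of Yomdin's reparametrizations we integrate by parts on the complexified curve, in the manner of Chern, Levine and Nirenberg [CLN]. The cutoff functions vary on a logarithmic scale, so the cost of passing a point of indeterminacy does not depend on the width of the tube. Stability makes the costly passages rare.

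**§1. The maps.** We fix an embedding $X\subset\mathbf P^M$. On any projective space we use the Fubini–Study form $\omega=dd^c\log|x|$ and the distance $d(x,y)=|x\wedge y|/(|x||y|)\le1$. Note that $dd^c\log d(\cdot,y)\ge-\omega$. We put $\rho^\pm=1-\log d(\cdot,I^\pm)$, with the convention that the distance to the empty set is $1$.

By the Łojasiewicz inequality, $\|Df^{\pm1}\|$ is bounded by a power of $e^{\rho^\pm}$. Hence there is a constant $A$ such that
$$d(f^{\pm1}x,f^{\pm1}y)\le e^{A\rho^\pm(y)}\,d(x,y)\qquad\text{for } x,y\notin I^\pm. \tag{1.1}$$
Indeed, if $d(x,y)$ is less than a small multiple of $d(y,I^\pm)$ we integrate along a geodesic, and otherwise the inequality is trivial.

Locally $f^{-1}=[g_0:\dots:g_M]$, where the $g_j$ are holomorphic and have common zeros only on $I^-$. Taking $u=\log|g|$, we find $r_0,C>0$ such that each ball of radius $r_0$ carries a plurisubharmonic (psh) function $u$ with
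$$dd^cu=(f^{-1})^*\omega\ \text{ off } I^-,\qquad |u|\le C\rho^-. \tag{1.2}$$

Let $\Omega\subset X$ be the set of points whose full orbits avoid $I^\pm$ and the exceptional curves of $f^{\pm1}$ and $\pi$. Its complement is a countable union of curves and points. We identify $\Omega$ with $\pi(\Omega)$, and in $N_n$ we count only points of $\Omega$.

Two orbit segments $(x_j)_{0\le j\le n}$ and $(y_j)_{0\le j\le n}$ are *$\varepsilon$-separated* if $d(x_j,y_j)>\varepsilon$ for some $j$. Let $s(n,\varepsilon)$ be the largest number of pairwise $\varepsilon$-separated segments in $\Omega\cap\mathbf{RP}^2$, for the distance of $\mathbf P^2$. Then
$$h_{\mathbf R}(f):=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log s(n,\varepsilon).$$

The *compactified space of orbits* $\hat X$ is the closure in $X^{\mathbf Z}$ of the set of orbits in $\Omega$. We write $\hat X_{\mathbf R}$ for the closure of the set of real ones. Thus $h_{\mathbf R}(f)$ is the entropy of the shift on $\pi(\hat X_{\mathbf R})$.

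**Lemma 1.1.** *An ergodic measure of positive entropy on $\hat X$ gives no mass to $\{x_0\in C\}$, for any curve $C$. Consequently the shift on $\hat X_{\mathbf R}$ has entropy $h_{\mathbf R}(f)$.*

*Proof.* A sequence in $\hat X$ satisfies $x_{j+1}=f(x_j)$ when $x_j\notin I^+$, and $x_{j-1}=f^{-1}(x_j)$ when $x_j\notin I^-$. By stability it cannot visit $I^+$ after visiting $I^-$. By ergodicity, then, one of these two sets is avoided by almost every sequence. So $x_0$ determines either the future or the past.

If the law of $x_0$ had an atom, recurrence would force the measure to live on a periodic sequence. Thus there are no atoms, and the law of $x_0$ is an $f$-invariant measure with the same entropy. If it charged an irreducible curve, then by recurrence some $f^n$ would map that curve birationally to itself. This is impossible, because automorphisms of curves have zero entropy.

It follows that $\pi$ is injective almost everywhere for every such measure. The last assertion now follows from the variational principle. ∎

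**§2. Cutoff functions.** Let $T$ be large. For $z\in X$, let $\mathcal P_z$ be the set of continuous psh functions $v$ on $B(z,e^{-T/2})$ with $|v|\le1$. The point of the next two lemmas is that their constants do not depend on $T$.

**Lemma 2.1.** *For each $z\in X$ there are a smooth function $\chi_z:X\to[0,1]$ and a bounded positive $(1,1)$-form $\gamma_z$, both with compact support in $B(z,e^{-T})$, such that $\chi_z=1$ on $B(z,e^{-2T})$ and*
$$\pm dd^c\chi_z\le\gamma_z,\qquad d\chi_z\wedge d^c\chi_z\le\chi_z\gamma_z. \tag{2.1}$$
*Further, for each $w\in X$ there is $v\in\mathcal P_z$, smooth off $\{z,w\}$, such that off these two points*
$$\Big(1+\frac1T\log\frac1{d(\cdot,w)}\Big)\gamma_z\le C\,dd^cv. \tag{2.2}$$
*Here $C$ is independent of $z$, $w$ and $T$.*

*Proof.* Let $\zeta$ be unitary affine coordinates on $\mathbf P^M$ centered at $z$, and put $\psi=|\zeta|^{1/T}$. Since $\log\psi$ is psh, we have $d\psi\wedge d^c\psi\le\psi\,dd^c\psi$.

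Fix a smooth function $\theta$ with values in $[0,1]$, equal to $1$ on $[0,1/5]$ and to $0$ on $[1/3,\infty)$. Put $\chi_z=\theta(\psi)^2$. Let $\gamma_z$ be a large constant times $dd^c\psi$ on the shell $\{1/5\le\psi\le1/3\}$, and zero elsewhere. This gives (2.1). The assertions about balls hold because $e^{-2}<1/5$ and $1/3<e^{-1}$.

Where $d(\cdot,w)\ge e^{-8T}$, the left side of (2.2) is at most $9\gamma_z\le C\,dd^c\psi$. On the shell we have $|\zeta|\ge5^{-T}$, so $\gamma_z\le Ce^{4T}\omega$. Hence, where $d(\cdot,w)<e^{-8T}$, the left side of (2.2) is at most
$$C\,\omega/d(\cdot,w)\le C'\,dd^c|\zeta-\zeta(w)| .$$
So we take $v=\frac12(\psi+|\zeta-\zeta(w)|)$ if $d(z,w)<1/2$, and $v=\psi$ otherwise. ∎

**Lemma 2.2.** *Let $X'$ be $X$ or $\mathbf P^2$. Let $h$ be a biholomorphism from a neighborhood of a compact set $\Lambda\subset X$ onto an open subset of $X'$. If $T$ is large, then for all $z\in\Lambda$ and $v\in\mathcal P_z$ there is a continuous function $V$ on $X'$ with*
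$$|V|\le17,\qquad dd^cV+\frac{30}T\,\omega\ge0,\qquad V\circ h=v\ \text{ on } B(z,e^{-T}).$$

*Proof.* Put $\psi=d(\cdot,h(z))^{1/T}$, so that $dd^c\psi\ge-\omega/T$. We have $e^{-1}<0.4$ and $0.55<e^{-1/2}$. So for large $T$, uniformly in $z\in\Lambda$,
$$h\big(B(z,e^{-T})\big)\subset\{\psi<0.4\},\qquad \{\psi\le0.55\}\subset h\big(B(z,e^{-T/2})\big).$$
The function $V_0=30(\psi-0.45)$ is less than $-1$ where $\psi<0.4$, and greater than $1$ where $\psi>0.5$. We set $V=\max(v\circ h^{-1},V_0)$ on $\{\psi<0.55\}$, and $V=V_0$ elsewhere. ∎

**§3. Orbits near the points of indeterminacy.** By stability, every iterate of $f$ is holomorphic near each $p\in I^-$. So an orbit can make frequent close visits to $p$ only if $p$ is periodic.

We call a periodic point $p\in I^-$ *superattracting* if the differential of its return map is nilpotent. The cycles of these points have an open neighborhood $W$ such that $f$ is holomorphic near $\overline W$, $f(\overline W)\subset W$, and
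$$d(f^jx,\text{ the cycles})\le\exp(-cb^j)\qquad\text{for } x\in\overline W,\ j\ge0, \tag{3.1}$$
where $c>0$ and $b>1$. Let $P$ be the set of the other periodic points in $I^-$.

**Lemma 3.1.** *Let $p\in P$, and let $N$ be a multiple of its period. There are a ball $U_p$ about $p$ and a meromorphic map $G_p:U_p\dashrightarrow\mathbf P^2$ such that $h_p:=G_p\circ f^N$ is biholomorphic near $p$. Further, $G_p^*\omega=dd^cu$ off $p$, where $u$ is psh and $|u|\le CN\rho^-+K$. Here $C$ is independent of $N$.*

*Proof.* Let $g$ be the return map at $p$. Choose local coordinates $(x,y)$ centered at $p$ such that $dx$ is an eigencovector of $Dg(p)$ with nonzero eigenvalue. Then $x\circ g^j$ has nonzero differential at $p$ for every $j$.

The map $g^j$ is birational and is holomorphic at $p$. By the local factorization theorem of Zariski and Abhyankar [Ab], its germ is a local isomorphism followed by some number $e_j$ of point blowdowns. At each level of this tower, the function $x$ has nonzero differential at the image of $p$. Therefore, if $(x,y')$ are coordinates at one level, the image of $p$ at the next level does not lie in the direction $\{x=0\}$. The coordinates there are $(x,\,y'/x-{\rm const})$.

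By induction, there is a polynomial $Q$ with $Q(0)=0$ such that the functions $x$ and $(y-Q(x))/x^{e_j}$ pull back under $g^j$ to local coordinates at $p$. It follows that the jacobian of $g^j$ is a unit times $(x\circ g^j)^{e_j}$. By the chain rule it is also a unit times $\prod_{i=1}^j(x\circ g^i)^{e_1}$. Comparing orders of vanishing, we find $e_j=je_1$.

Now write $f^N=g^j$ and $e=e_j$. We take
$$G_p=[x^e:x^{e+1}:y-Q(x)],\qquad u=\log\big|(x^e,x^{e+1},y-Q(x))\big| .$$
Then $|u|\le e\log(1/d(\cdot,p))+K$ near $p$. ∎

Fix an integer $N\ge2$ which is a multiple of all the periods. Choose $r>0$ so that, for each $p\in P$, the map $h_p$ is biholomorphic on $B(p,2r)$ and $f^N(B(p,2r))$ is relatively compact in $U_p$. By continuity we may then choose $r'>0$ with the following properties.

(a) If $p\in I^-$ is superattracting, then $B(p,r')\subset W$.

(b) If $p\in I^-$ is not periodic and $x\in B(p,r')$, then $f^jx\notin B(p,r')$ for $1\le j\le N$.

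(c) If $p\in P$, and if $x$ and $f^jx$ lie in $B(p,r')$ with $N\le j\le N^2$, then $f^{j-N}x\in B(p,r)$.

Let $z_0,\dots,z_n$ be an orbit segment in $\Omega\setminus W$. We cut it at times $0=t_0<\dots<t_m=n$, which we define in decreasing order. Given $t_{i+1}>0$, let $s_i$ be the largest $s\in[1,t_{i+1}]$ for which
$$d(z_s,I^-)<r',\quad\text{or}\quad s=t_{i+1}-N,\quad\text{or}\quad s=1 .$$
If $s_i\ge N$ and $z_{s_i-N}\in B(p,r)$ for some $p\in P$, we put $t_i=s_i-N$ and call this a *long step*. Otherwise we put $t_i=s_i-1$ and call it a *short step*.

**Lemma 3.2.** *We have $m\le(1+\#I^-)(n/N+N)$.*

*Proof.* At most $n/N$ steps have $t_{i+1}-t_i\ge N$, and at most $N$ steps have $s_i<N$. Every other step is short and has $z_{s_i}\in B(p,r')$ for some $p\in I^-$. By (a), this $p$ is not superattracting.

If $p$ is not periodic, then by (b) it accounts for at most $n/N+1$ steps. If $p\in P$, then $z_{s_i-N}\notin B(p,r)$ because the step is short. By (c), two such times $s_i$ differ by less than $N$ or by more than $N^2$. So $p$ accounts for at most $N(n/N^2+1)$ steps. ∎

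**§4. Growth of area in a tube.** A *curve of orbits* is a compact connected Riemann surface $S$ together with nonconstant holomorphic maps $x_j:S\to X$, $0\le j\le n$, such that $x_{j+1}=f\circ x_j$ off a finite set. We write ${\rm Area}(x_j)=\int_Sx_j^*\omega$.

**Proposition 4.1.** *Let $\sigma>\kappa$, and let $\beta$ be a positive closed $(1,1)$-current on $X$ with continuous local potentials. There are $\varepsilon>0$ and $C$ with the following property. For every $n$, every orbit segment $z_0,\dots,z_n$ in $\Omega\setminus W$, and every curve of orbits,*
$$\int_{\{d(x_j,z_j)<\varepsilon,\ 0\le j\le n\}}x_0^*\beta\ \le\ Ce^{\sigma n}\,{\rm Area}(x_n).$$

*Proof.* Fix $\tau$ with $\kappa<\tau<\sigma$. We will choose first $N$ and then $T$. Until the last paragraph, $C$ denotes constants which depend only on $f$, $X$ and $\tau$. We write $K$ for constants which may also depend on $N$, $r$ and $r'$. Neither depends on $T$.

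We use the times $t_i$ and $s_i$ of §3. Let $\chi_i$ and $\gamma_i$ be the pullbacks by $x_{t_i}$ of $\chi_z$ and $\gamma_z$, for $z=z_{t_i}$. Put
$$S_i=\{d(x_{t_i},z_{t_i})<e^{-T}\},\qquad \Phi_i=\prod_{j>i}\chi_j,\qquad M_i=\sup_{v}\int_{S_i}\Phi_i\,dd^c(v\circ x_{t_i}),$$
where $v$ ranges over $\mathcal P_{z_{t_i}}$. For $i<m$, the function $\Phi_i$ has compact support in $S_{i+1}$. Lemma 2.2 with $h={\rm id}$, together with Stokes' theorem, gives
$$M_m\le\frac{30}T{\rm Area}(x_n)\le{\rm Area}(x_n). \tag{4.1}$$
We will bound each $M_i$ in terms of the later ones.

*Step 1: one block.* Fix $i<m$ and write $s=s_i$. For $s<j\le t_{i+1}$ we have $d(z_j,I^-)\ge r'$, and there are at most $N$ such $j$. By (1.1), $d(x_s,z_s)\le Ke^{-T}$ on $S_{i+1}$. So if $T$ is large, $x_s$ maps $S_{i+1}$ into $B(z_s,r_0)$, and also into $U_p$ if the step is long.

For a short step we put $y=x_{t_i}$ and $h={\rm id}$. For a long step we put $y=G_p\circ x_s$ and $h=h_p$. In both cases $y$ extends to a holomorphic map on $S_{i+1}$, and $y=h\circ x_{t_i}$ on $S_i\cap S_{i+1}$. By (1.2) or Lemma 3.1, there is a subharmonic function $u$ on $S_{i+1}$ with
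$$y^*\omega\le dd^cu,\qquad |u|\le CN\rho^-(x_s)+K .$$

Given $v\in\mathcal P_{z_{t_i}}$, take $V$ from Lemma 2.2. The measure $dd^c(V\circ y+30u/T)$ is positive on $S_{i+1}$, and it dominates $dd^c(v\circ x_{t_i})$ on $S_i\cap S_{i+1}$. We multiply it by $\Phi_i$ and integrate by parts. For $T\ge K$ we obtain
$$M_i\le CN\int_S\Big(1+\frac{\rho^-(x_s)}T\Big)\,|dd^c\Phi_i|. \tag{4.2}$$

*Step 2: the derivatives of $\Phi_i$.* We regard 2-forms on $S$ as densities. For $j>i$, let $\Psi_j$ be the product of the $\chi_l$ with $l>i$ and $l\ne j$. Thus $\Psi_j\le\Phi_j$.

Expand $dd^c\Phi_i$ by the Leibniz rule. By (2.1) and the Schwarz inequality, the term in which $\chi_j$ and $\chi_k$ are differentiated is bounded by $(\gamma_j\Psi_j\cdot\gamma_k\Psi_k)^{1/2}$. This holds whether or not $j=k$. Since $\sum k^{-2}<2$, we get
$$|dd^c\Phi_i|\le\Big(\sum_{j>i}(\gamma_j\Phi_j)^{1/2}\Big)^2\le2\sum_{j>i}(j-i)^2\,\Phi_j\gamma_j. \tag{4.3}$$

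*Step 3: the pole.* The factor $\rho^-(x_s)$ in (4.2) is unbounded, and we move its pole forward to time $t_j$. Let $j>i$ and $l=t_j-s$, so that $0\le l\le t_j-t_i$. Applying (1.1) along the orbit of $p\in I^-$, we have
$$\log\frac1{d(x_s,p)}\le\log\frac1{d(x_{t_j},f^lp)}+A\sum_{k<l}R_k .$$
The last sum is at most $Ce^{\tau l}$, because $\tau>\kappa$. Therefore
$$1+\frac{\rho^-(x_s)}T\le Ce^{\tau(t_j-t_i)}\Big(1+\frac1T\sum_{p\in I^-}\log\frac1{d(x_{t_j},f^lp)}\Big).$$
By (2.2) with $w=f^lp$, the integral of the last factor against $\Phi_j\gamma_j$ is at most $CM_j$. Now (4.2) and (4.3) give
$$e^{\tau t_i}M_i\le D\sum_{j>i}(j-i)^2\,e^{\tau t_j}M_j,\qquad D=CN\ge1. \tag{4.4}$$

*Step 4: conclusion.* We have $D\sum_{k\ge1}k^2(8D)^{-k}<1$. So descending induction in (4.4) gives $e^{\tau t_i}M_i\le(8D)^{m-i}e^{\tau n}M_m$. By (4.1) and Lemma 3.2,
$$M_0\le(8CN)^{(1+\#I^-)(n/N+N)}\,e^{\tau n}\,{\rm Area}(x_n).$$
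We choose $N$ so large that $(1+\#I^-)\log(8CN)<(\sigma-\tau)N$. Then we fix $T$ and put $\varepsilon=e^{-2T}$.

The set in the statement is contained in $S_0$, and $\Phi_0=1$ on it. Finally, a fixed positive multiple of $\beta$ has a potential in $\mathcal P_{z}$ for every $z$. This proves the Proposition. ∎

**§5. Counting real intersections.** The two inequalities of Theorem 1 are proved separately. The first is topological and does not use the stable model.

**Theorem 1: lower bound.** *We have $h_{\mathbf R}(f)\le\alpha(f)$.*

*Proof.* Fix $\varepsilon>0$. Choose $k$ real lines so that every nearby arrangement of $k$ lines cuts $\mathbf{RP}^2$ into cells of diameter less than $\varepsilon$. For each $0\le j\le n$, choose such a nearby arrangement $L_{j1},\dots,L_{jk}$ at random. We take all the lines independent, with densities bounded by a constant depending only on $\varepsilon$.

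By blowing up real points and conjugate pairs of points, we obtain a real surface $Y$ on which $f^0,\dots,f^n$ become birational morphisms $g_j:Y\to\mathbf P^2$. The real locus $Y(\mathbf R)$ is a closed connected surface. Almost surely, $L_{ji}$ avoids the finitely many points where $g_j^{-1}$ is undefined, so $g_j^{-1}(L_{ji}(\mathbf R))$ is a circle. Almost surely, too, distinct circles with indices $(j,i)$ and $(j',i')$, $j\le j'$, meet in exactly $N_{j'-j}(L_{ji},L_{j'i'})$ points.

Let $G$ be the union of the circles, and let $\nu$ be the sum of all these intersection numbers. Then $G$ is a graph with at most $k(n+1)$ components and with Euler characteristic at least $-\nu$. Hence $b_1(G)\le k(n+1)+\nu$. With coefficients in $\mathbf Z/2$, duality gives $H_0(Y(\mathbf R)\setminus G)\cong H^2(Y(\mathbf R),G)$. So $Y(\mathbf R)\setminus G$ has at most $1+b_1(G)$ components.

Now fix a set of $s(n,\varepsilon)$ separated real segments. Almost surely, none of them lies on $G$. Each $g_j$ maps a component of $Y(\mathbf R)\setminus G$ into a single cell, so no component contains two of the segments. Taking expectations, we find
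$$s(n,\varepsilon)\le1+k(n+1)+C_\varepsilon\sum_{0\le j\le j'\le n}a_{j'-j},$$
and the inequality follows. ∎

**Theorem 1: upper bound.** *We have $\alpha(f)\le h_{\mathbf R}(f)+\kappa$.*

*Proof.* Consider the average over real lines $L$ of the currents of integration on their complexifications. Its potential on $\mathbf C^3\setminus0$ is $\int\log|\ell\cdot z|\,d\ell$, where $\ell$ runs over the real unit vectors. This function is continuous. Let $\beta$ be the pullback of this current to $X$. Fix $\sigma>\kappa$ and $h>h_{\mathbf R}(f)$, and take $\varepsilon$ from Proposition 4.1.

Almost every real line $L'$ meets $\Omega$. It then defines a curve of orbits, with $S=L'(\mathbf C)$, $x_n=\pi^{-1}$ and $x_j=f^{j-n}\circ x_n$. Since $f^{-1}$ and $\pi^{-1}$ are given locally by polynomials of bounded degree, there is $C_0$ such that
$${\rm Area}(x_j)\le C_0^{\,n-j+1}. \tag{5.1}$$
Let $E\subset S$ be the set of real points of $L'\cap\Omega$. The mean of $N_n(L,L')$ over $L$ is at most $\int_Ex_0^*\beta$.

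We divide $E$ into sets $E_0,\dots,E_{n+1}$. For $t\le n$, the set $E_t$ consists of the orbit segments which first lie in $W$ at time $t$. The set $E_{n+1}$ consists of those which avoid $W$.

Let $t\ge1$, and consider the initial segments $z_0,\dots,z_{t-1}$ of the points of $E_t$. By Lemma 1.1, a maximal $\varepsilon/2$-separated family of these, for the distance of $X$, has at most $Ce^{ht}$ members. The $\varepsilon$-tubes about its members cover $E_t$. Proposition 4.1 and (5.1) now give
$$\int_{E_t}x_0^*\beta\le Ce^{(h+\sigma)t}\,C_0^{\,n-t+2}.$$
By (5.1) this holds for $t=0$ as well.

If $t\le n$, then by (3.1) the set $E_t$ is empty unless $L'(\mathbf R)$ passes within $C\exp(-cb^{n-t})$ of a fixed finite set. This has probability at most $C\exp(-cb^{n-t})$. Averaging over $L'$, we conclude that
$$a_n\le Ce^{(h+\sigma)n}\Big(1+\sum_{j\ge0}C_0^{\,j}\exp(-cb^j)\Big),$$
and the series converges. ∎

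By the Borel–Cantelli lemma it follows that, when $\kappa=0$, almost every pair of real lines satisfies $N_n(L,L')\le e^{(h_{\mathbf R}(f)+o(1))n}$.

**§6. Measures of maximal entropy.** Recall that a continuous map of a compact metric space is *asymptotically $h$-expansive* if the following holds. The set of points whose forward orbits stay $\varepsilon$-close to a given orbit has entropy which tends to $0$ with $\varepsilon$, uniformly in the given orbit. Misiurewicz [M] showed that measure entropy is then an upper semicontinuous function of the invariant measure.

*Proof of Theorem 2.* We use Gromov's volume argument [Gr] inside a tube. Fix $\sigma>0$, and take $\varepsilon$ from Proposition 4.1 with $\beta=\omega$. Let $\Gamma_n\subset X^{n+1}$ be the closure of the set of orbit segments, and let $\omega_j$ be the pullback of $\omega$ from the $j$-th factor.

Let $z$ be a segment in $\Omega\setminus W$, and let $B\subset\Gamma_n$ be the $\varepsilon$-tube about it. For $i\le j$, we write $\omega_j$ as an average of hyperplane sections. Almost every section defines a curve of orbits on the time interval $[i,j]$, with ${\rm Area}(x_j)=\deg X$. So Proposition 4.1 gives $\int_B\omega_i\wedge\omega_j\le Ce^{\sigma n}$. Thus $B$ has volume at most $C(n+1)^2e^{\sigma n}$.

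By Lelong's inequality, a small ball of given radius centered on $\Gamma_n$ meets $\Gamma_n$ in volume which is bounded below independently of $n$. Hence for every $\varepsilon'>0$, the $\varepsilon/2$-tube about $z$ contains at most
$$C_{\varepsilon'}(n+1)^2e^{\sigma n} \tag{6.1}$$
pairwise $\varepsilon'$-separated segments.

Now suppose that $z$ first lies in $W$ at time $t$. We apply (6.1) to the times before $t$. Since $f(\overline W)\subset W$, we may assume $\varepsilon$ so small that every orbit in the tube lies in $W$ at time $t+1$. The iterates of $f$ are equicontinuous on $\overline W$, so the remaining times contribute a factor which depends only on $\varepsilon'$. Thus (6.1) holds for every segment in $\Omega$.

The orbits in $\Omega$ are dense in $\hat X$, and $\sigma$ is arbitrary. So the shift on $\hat X$ is asymptotically $h$-expansive. By upper semicontinuity and the variational principle, the closed invariant set $\hat X_{\mathbf R}$ carries an ergodic measure of maximal entropy. If $h_{\mathbf R}(f)>0$, then by Lemma 1.1 this measure projects to the required measure on $\mathbf{RP}^2$. ∎

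**§7. Area preserving maps.** Suppose that $f^*\eta=c\eta$, where $\eta$ has no zeros on $\mathbf P^2$.

**Lemma 7.1.** *There is a stable model on which the forward orbit of $I^-$ lies in the polar curve of $\eta$. If $f$ has algebraic coefficients, this model may be taken over $\overline{\mathbf Q}$.*

*Proof.* We start from any stable model $X\to\mathbf P^2$. If $f$ has algebraic coefficients, the construction of [DF] can be carried out over $\overline{\mathbf Q}$.

We perform first those blowups of $X$ whose centers lie on the current polar curve of $\eta$, and we continue as long as this is possible. This gives a factorization $X\to X_0\to\mathbf P^2$. The form $\eta$ has no zeros on $X_0$, and $X\to X_0$ is an isomorphism near the polar curve $D\subset X_0$.

If $f^n$ contracted a curve of $X_0$ to a point outside $D$, then $\eta=c^{-n}f^{n*}\eta$ would vanish on that curve. Each point of $I^-$ is the image of a contracted curve. So on $X_0$ its orbit stays in $D$ as long as it is defined. If this orbit reached $I^+$, the same would happen on $X$. Thus $X_0$ is stable. ∎

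*Proof of Theorem 3.* We use the model of Lemma 7.1. Let $p\in I^-$ and $p_n=f^np$. A finite orbit stays at a positive distance from $I^+$, so we may assume that the $p_n$ are distinct.

Only finitely many $p_n$ belong to $I^-$, so only finitely many lie on exceptional curves of $f$. Thus for large $n$, the point $p_n$ lies on just one component of $D$, and $f$ maps this component birationally onto the one through $p_{n+1}$. The sequence of components is therefore eventually periodic.

Along each of finitely many arithmetic progressions, then, $p_n$ is eventually an orbit of an automorphism of infinite order of a normalized component. This is a Möbius transformation, or else it has an iterate which is a translation of an elliptic curve. In both cases the $p_n$ have logarithmic height $O(n^2)$. They lie in a fixed number field and do not belong to $I^+$. So Liouville's inequality gives $R_n=O(n^2)$, and $\kappa=0$.

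Finally, recall that $k_F=\jmath_F\circ\iota$, where
$$\jmath_F(x,y)=(-x+F(y),\,y),\qquad \iota(x,y)=\Big(1-x-\frac{x-1}y,\ -y-1-\frac y{x-1}\Big).$$
The form $\eta=dx\wedge dy/y$ has no zeros on $\mathbf P^2$, and $\jmath_F^*\eta=-\eta$. In the coordinates $\xi=(x-1)/y$ and $y$, we have $\eta=d\xi\wedge dy$ and $\iota(\xi,y)=(\xi,\,-y-1-1/\xi)$. Hence $\iota^*\eta=-\eta$, and $k_F^*\eta=\eta$. ∎

Algebraic coefficients are not needed when the infinite orbits of $I^-$ move by parabolic or loxodromic Möbius transformations, because then $R_n=O(n)$. By formulas (3.1), (3.3) and (4.2) of [BKTAM], this is the case on the stable models of Theorems 3.4 and 4.2 of that paper. So Theorems 1 and 2 also apply, with $\kappa=0$, to every real $F$ of degree at least 2 which satisfies the genericity conditions given there.
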